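\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathcal{N}}
\newcommand{\spat}[1]{\mathcal{N}^{#1}}
\newcommand{\del}{\Delta^1_1}
\newcommand{\sig}{\Sigma^1_1}
\newcommand{\pii}{\Pi^1_1}
\newcommand{\dleq}{\preceq_{\del}}
\newcommand{\dless}{\prec_{\del}}
\newcommand{\heq}{=_{\rm h}}
\newcommand{\lex}{\leq_{\rm lex}}
\newcommand{\lin}{\trianglelefteq}
\newcommand{\res}{\upharpoonright}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\cn}[2]{#1{}^\frown #2}
\newcommand{\tu}[1]{\textup{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Chains and antichains of Polish spaces]{Chains and antichains of Polish spaces under effective Borel injections}
\author{Claude}
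\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gregoriades' theorem that recursively presented metric spaces, compared by $\del$-injections, form strictly increasing sequences, strictly decreasing sequences and infinite antichains, both among the Kleene spaces and among the Spector-Gandy spaces. The main tool is a pair of $\del$-inseparable sets of trees, obtained by one diagonalization. The compactness theorems, basis theorems and pseudo-well-orderings of the earlier proofs are not needed. The same pair gives a short proof of the strong form of the Spector-Gandy Theorem and answers some questions of Gregoriades.
\end{abstract}

\maketitle

\section{\sc Introduction}

This article is about the comparison of recursively presented metric spaces by means of $\del$, or effective Borel, injections. We first describe the problem and the earlier work. We then give the definitions, state the theorem and list the textbook facts on which its proof rests.

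\subsection{The setting and the earlier proofs}
All uncountable Polish spaces are Borel isomorphic. Gregoriades \cite{G} showed that the effective picture is very different: there are infinite antichains, as well as infinite chains in both directions. He found them in two classes of spaces, which he named \emph{Kleene spaces} and \emph{Spector-Gandy spaces}.

In \cite{G} the decreasing sequences of Kleene spaces come from the Gandy Basis Theorem and Spector's theorem on the hyperdegrees of $\pii$ sets. The other sequences come from three separate applications of Kreisel compactness. These use approximations along a $\pii$-norm, along a recursive pseudo-well-ordering and along a $\del$ pre-ordering. The only other route that we know of reaches the antichains through a theorem of Fokina, S.~Friedman and T\"ornquist \cite{FFT}. That theorem rests on Barwise compactness and on Harrington's construction of $\Pi^0_1$ singletons which are not recursive in a prescribed transfinite jump of one another.

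We use no approximations. The antichains and the increasing sequences, in both classes, come from the following remark.\medskip

\emph{If one $\sig$ property holds of all recursive trees without branches, and another holds of all recursive trees with branches of every hyperdegree, then some recursive tree has both properties.}\medskip

\noindent Not lying above a given space is a property of the first kind, and not lying below it is one of the second. The decreasing sequences need only a count of quantifiers.

No result of \cite{G} is assumed, but we keep several of its ideas: we refute injections by comparing hyperdegrees, we go up by adding a Kleene tree, and we go down by pruning along the leftmost branch or along a pre-ordering. The remark above is a lightface variant of the known Borel inseparability of the well-founded trees from the trees with exactly one branch; see \cite{Be,CD}, and \cite{Goh} for a recursion-theoretic treatment. The passage from an inseparable pair to incomparable elements is familiar for recursively enumerable pre-orderings, and our Lemma \ref{main lemma} is a $\pii$ counterpart of Observation 12 of Andrews and Sorbi \cite{AS}. Our contribution is to show that these elementary devices suffice for the whole theorem.

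\subsection{Basic notions and the theorem}
Our terminology is that of \cite{M}. We write $\N=\om^\om$ for the Baire space, and $x\heq y$ when $x\in\del(y)$ and $y\in\del(x)$. The classes of $\heq$ are the \emph{hyperdegrees}, and $\zero$ is the hyperdegree of the $\del$ points. The $e$-section of a set $A\subseteq\om\times\N$ is $A_e$.

For recursively presented metric spaces, $\mathcal X\dleq\mathcal Y$ means that there is a $\del$-recursive injection from $\mathcal X$ to $\mathcal Y$. We write $\mathcal X\dless\mathcal Y$ if in addition $\mathcal Y\not\dleq\mathcal X$.

Trees are non-empty trees on $\om$, and branches are infinite. The \emph{body} $[T]$ is the set of branches of $T$. The tree $T_u$ consists of the nodes of $T$ compatible with $u$, so that $[T_u]=\set{\alpha\in[T]}{u\sqsubseteq\alpha}$.

For a recursive tree $T$ put $\spat T=T\cup[T]$. Adding $1$ to all entries and padding finite sequences with zeros identifies $\spat T$ with a $\Pi^0_1$ subset of $\N$. From this it inherits its metric and its effective structure, and the nodes of $T$ form a recursive presentation. In particular the nodes are recursive points, $[T]$ is a $\Pi^0_1$ subset of $\spat T$, and a branch has the same hyperdegree in $\spat T$ as in $\N$.

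A recursive tree $T$ is a \emph{Kleene tree} if it has a branch but no $\del$ branch. It is a \emph{Spector-Gandy tree} if its \emph{companion set}
\[
P=\set{n}{[T_{(n)}]\ \text{has a $\del$ member}}
\]
is not $\del$, and $[T_{(n)}]$ is a singleton exactly when $n\in P$. In these cases $\spat T$ is called a \emph{Kleene space} and a \emph{Spector-Gandy space} respectively. We call a subset of $\om$ a \emph{cut} if it is an initial segment of a $\del$ linear pre-ordering on a subset of $\om$.

The following collects Theorems 3.13, 3.18, 3.19, 5.15, 5.16 and 5.19 of \cite{G}.\footnote{Numbered references to \cite{G}, \cite{AS} and \cite{FFT} follow the arXiv versions.}

\begin{theorem}[Gregoriades]\label{main}\
\begin{enumerate}
\item If $T$ is a Kleene tree, then $\spat{T_u}\dless\spat T$ for some initial segment $u$ of its leftmost branch. Hence each Kleene space begins a strictly decreasing sequence of Kleene spaces.
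\item Given finitely many Kleene spaces, some Kleene space is incomparable with all of them. Hence each Kleene space belongs to an infinite antichain of Kleene spaces.
\item Each Kleene space begins a strictly increasing sequence of Kleene spaces.
\item There are Spector-Gandy spaces whose companion set is a cut. Each of them begins a strictly decreasing sequence of Spector-Gandy spaces with that companion set.
\item The Spector-Gandy spaces include an infinite antichain and a strictly increasing sequence.
\end{enumerate}
\end{theorem}

\subsection{The tools}
We use the following facts, all of which are also used in the original proof. The numbers refer to \cite{M}.

\begin{theorem}[Well-known]\label{tools}\
\begin{enumerate}
\item \tu{(3F.6, 4A.1.)} There is a $\Pi^0_1$ set $G\subseteq\om\times\N$ whose sections are all the $\Pi^0_1$ subsets of $\N$. The sections of any $\Pi^0_1$ subset of $\om\times\N$ are the bodies of a uniformly recursive sequence of trees.
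\item \tu{(Restricted quantification, 4D.3.)} The pointclass $\pii$ is closed under the quantifier $(\exists\beta\in\del(\alpha))$. In particular the relation $\beta\in\del(\alpha)$ is $\pii$.
\item \tu{(Separation, 4B.11.)} If $A,B\subseteq\om$ are disjoint $\sig$ sets, then some $\del$ set contains $A$ and is disjoint from $B$.
\item \tu{(4D.9.)} Every $\del$ subset of $\N$ has the form $\sigma[F]$, where $F\subseteq\N$ is $\Pi^0_1$ and $\sigma:\N\to\N$ is recursive and injective on $F$.
\end{enumerate}
\end{theorem}

By (2) the companion set of a Spector-Gandy tree is $\pii$, and so it is not $\sig$. Recall also that the member of a $\sig(x)$ singleton is $\del(x)$. Consequently, if a $\del$-recursive function $f$ is injective on a $\del$ set $A$, then $f(x)\heq x$ for all $x\in A$: the singleton $\{f(x)\}$ is $\sig(x)$, and $\{x\}=\set{z\in A}{f(z)=f(x)}$ is $\sig(f(x))$.

\section{\sc Hyperdegrees in the spaces $\spat T$}

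In this section we reduce the comparison of spaces to the comparison of sets of hyperdegrees, and we prove the lemmas which are common to the two classes.

\subsection{Elementary properties}

\begin{definition}
For $A\subseteq\N$ let $H(A)$ be the set of hyperdegrees of members of $A$. For a tree $T$ put $H(T)=H([T])$. We say that $T$ is \emph{full} if $H(T)$ contains every hyperdegree.
\end{definition}

A Kleene tree is not full, since it omits $\zero$.

\begin{lemma}\label{basic}
Let $S$ and $T$ be recursive trees.
\begin{enumerate}
\item If $[T]\neq\emptyset$ and some recursive function maps $[S]$ injectively into $[T]$, then $\spat S\dleq\spat T$.
\item If $S$ and $T$ are both Kleene trees or both Spector-Gandy trees, and $\spat S\dleq\spat T$, then $H(S)\subseteq H(T)$.
\item If $A,B\subseteq\om\times\N$ are $\del$, then $\set{e}{H(A_e)\subseteq H(B_e)}$ is $\pii$.
\end{enumerate}
\end{lemma}

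\begin{proof}
For (1) use the given function on $[S]$, together with any recursive injection of $S$ into the infinite recursive set $T$.

For (2) notice that $H(S)\subseteq H(T)\cup\{\zero\}$, because $\del$-injections preserve hyperdegrees. In the Kleene case $\zero\notin H(S)$, and in the Spector-Gandy case $\zero\in H(T)$.

The inclusion in (3) says that
\[
(\forall\alpha\in A_e)(\exists\beta\in\del(\alpha))[\beta\in B_e\ \&\ \alpha\in\del(\beta)],
\]
which is $\pii$ by restricted quantification.
\end{proof}

We need a form of Theorem \ref{tools}-(4) which respects the first coordinate. Given a $\del$ set $C=\sigma[F]$ as in that statement, take a recursive tree $T$ with
\[
[T]=\set{\cn{(n)}{\alpha}}{\alpha\in F\ \&\ \sigma(\alpha)(0)=n},
\]
and put $\pi(\cn{(n)}{\alpha})=\sigma(\alpha)$. For each $n$ the recursive function $\pi$ maps $[T_{(n)}]$ bijectively onto $\set{\beta\in C}{\beta(0)=n}$, and it preserves the hyperdegrees of branches. We say that $T$ \emph{unfolds} $C$.

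\subsection{An inseparable pair}
With $G$ as in Theorem \ref{tools}-(1), fix a uniformly recursive sequence of trees $S^e$ such that
\[
[S^e]=\set{\alpha\in G_e}{\alpha(0)=e},
\]
and put
\[
E_0=\set{e}{[S^e]=\emptyset},\qquad E_1=\set{e}{S^e\ \text{is full}}.
\]
These sets are disjoint, and both are $\pii$ by Lemma \ref{basic}-(3).

\begin{lemma}\label{inseparable}
No $\del$ set contains $E_0$ and is disjoint from $E_1$. Hence any two $\sig$ sets $A\supseteq E_0$ and $B\supseteq E_1$ intersect.
\end{lemma}

\begin{proof}
Let $D\subseteq\om$ be $\del$. Take a tree $T$ which unfolds $\set{\beta}{\beta(0)\in D}$, and choose $e$ with $G_e=[T]$. Then $[S^e]=[T_{(e)}]$. If $e\notin D$ this set is empty, so $e\in E_0\setminus D$. If $e\in D$ it has the same hyperdegrees as $\set{\beta}{\beta(0)=e}$, so $e\in E_1\cap D$. The second assertion follows by separation.
\end{proof}

\begin{lemma}\label{main lemma}
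For all recursive trees $Z,T_1,\dots,T_n$ there is a Kleene tree $K$ such that for each $i$,
\begin{itemize}
\item[(a)] if $H(T_i)\not\subseteq H(Z)$, then $H(T_i)\not\subseteq H(Z)\cup H(K)$;
\item[(b)] if $T_i$ is not full, then $H(K)\not\subseteq H(T_i)$.
\end{itemize}
In particular Kleene trees exist.
\end{lemma}

\begin{proof}
Let $A$ be the set of all $e$ such that $K=S^e$ has no $\del$ branch and satisfies (a) for each $i$. Let $B$ be the set of all $e$ such that $K=S^e$ has a branch and satisfies (b) for each $i$. The hypotheses of (a) and (b) do not depend on $e$, so $A$ and $B$ are $\sig$ by restricted quantification and Lemma \ref{basic}-(3).

If $e\in E_0$ then $H(S^e)=\emptyset$, and so $e\in A$. If $e\in E_1$ then $H(S^e)$ contains every hyperdegree, and so $e\in B$. By Lemma \ref{inseparable} there is some $e\in A\cap B$, and we take $K=S^e$.
\end{proof}

\subsection{Adding a Kleene tree}
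Suppose that $Z$ is a Kleene tree or a Spector-Gandy tree. In either case we can fix an $m$ such that $[Z_{(m)}]$ has no $\del$ member. For a Kleene tree $K$ let $Z+K$ be a recursive tree with body
\[
([Z]\setminus[Z_{(m)}])\ \cup\ \set{\cn{(m,0)}{\alpha}}{\alpha\in[Z_{(m)}]}\ \cup\ \set{\cn{(m,1)}{\alpha}}{\alpha\in[K]}.
\]
Only the branches through $(m)$ have changed, and still none of them is $\del$. So $Z+K$ is \emph{of the same kind} as $Z$: it is a Kleene tree in the first case, and a Spector-Gandy tree with the same companion set in the second. Moreover
\[
H(Z+K)=H(Z)\cup H(K)\quad\text{and}\quad\spat Z\dleq\spat{Z+K},
\]
the latter by Lemma \ref{basic}-(1).

\begin{lemma}\label{up}
Let $Z$ be a Kleene tree or a Spector-Gandy tree, and assume that $Z$ is not full. Then there are trees $Z_0,Z_1,\dots$ of the same kind as $Z$, none of them full, such that the spaces $\spat{Z_n}$ are pairwise incomparable and strictly above $\spat Z$.

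Hence $\spat Z$ begins a strictly increasing sequence of spaces of the same kind.
\end{lemma}

\begin{proof}
Having defined $Z_i$ for $i<n$, apply Lemma \ref{main lemma} to $Z$ and the list
\[
\om^{<\om},\ Z,\ Z_0,\ \dots,\ Z_{n-1}
\]
to get $K$, and put $Z_n=Z+K$. By (a) for $\om^{<\om}$ the tree $Z_n$ is not full. By (b) for $Z$ we have $H(Z_n)\not\subseteq H(Z)$. The earlier trees $Z_i$ have these two properties as well, so both (a) and (b) apply to them. Thus $H(Z_i)\not\subseteq H(Z_n)$ and $H(Z_n)\not\subseteq H(Z_i)$ for $i<n$. The first assertion now follows from Lemma \ref{basic}-(2). For the second, replace $Z$ by $Z_0$ and repeat.
\end{proof}

\section{\sc Kleene spaces}

We prove the first three parts of Theorem \ref{main}.

\subsection{Decreasing sequences}

\begin{proof}[Proof of Theorem \ref{main}-\tu{(1)}]
Let $\lambda$ be the leftmost branch of the Kleene tree $T$. Thus $\lambda\res k$ is the lexicographically least $u\in\om^k$ with $[T_u]\neq\emptyset$. For every $u\sqsubseteq\lambda$ the tree $T_u$ is a Kleene tree, and $\spat{T_u}\dleq\spat T$ by inclusion.

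Suppose that $H(T)\subseteq H(T_u)$ for all $u\sqsubseteq\lambda$. For any $u$ this inclusion implies $[T_u]\neq\emptyset$. Hence for all $k$ and all $u\in\om^k$,
\[
u\sqsubseteq\lambda\iff H(T)\subseteq H(T_u)\ \&\ (\forall v\in\om^k)\big[v<_{\rm lex}u\longrightarrow[T_v]=\emptyset\big].
\]
So the set of initial segments of $\lambda$ is $\pii$. It is then also $\sig$, because a sequence belongs to it exactly when no other sequence of the same length does. This makes $\lambda$ a $\del$ branch of $T$, a contradiction.

Therefore $H(T)\not\subseteq H(T_u)$ for some $u\sqsubseteq\lambda$, and $\spat{T_u}\dless\spat T$ by Lemma \ref{basic}-(2). The sequence is obtained by iteration.
\end{proof}

\subsection{Antichains and increasing sequences}

\begin{proof}[Proof of Theorem \ref{main}-\tu{(2)} and \tu{(3)}]
Given Kleene trees $T_1,\dots,T_n$, apply Lemma \ref{main lemma} with $Z=\{\emptyset\}$, so that $H(Z)$ is empty. Each $T_i$ has a branch and is not full, so neither of $H(K)$ and $H(T_i)$ contains the other. By Lemma \ref{basic}-(2) the Kleene space $\spat K$ is incomparable with every $\spat{T_i}$. Iteration gives the infinite antichain.

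Part (3) is the Kleene case of Lemma \ref{up}.
\end{proof}

\section{\sc Spector-Gandy spaces}

We first show that these spaces exist, and then we prove the remaining parts of Theorem \ref{main}.

\subsection{The Spector-Gandy Theorem}
The next statement is the strong form of the Spector-Gandy Theorem, which is due to Spector \cite{Sp}; see also \cite[Theorem 5.1]{G} and \cite{MM}. We derive it from Lemma \ref{inseparable}. As in the usual proofs with jump hierarchies, we set up a recursion which has one solution in the well-founded case and no $\del$ solution otherwise. Our recursion describes a game of comparing trees, in the manner of Blackwell \cite{Bl}.

\begin{theorem}[Spector]\label{SG}
For every $\pii$ set $P\subseteq\om$ there is a recursive tree $T$ such that $[T_{(n)}]$ is a singleton for $n\in P$, and has no $\del$ member for $n\notin P$.
\end{theorem}

\begin{proof}
By Theorem \ref{tools}-(1) there are uniformly recursive trees $U^n$, $V^e$ and $W^e$ which have empty body exactly when $n\in P$, $e\in E_0$ and $e\in E_1$ respectively. An \emph{$n$-solution} is a relation $R$ on the quadruples $(e,u,v,w)$ with $u\in U^n$, $v\in V^e$ and $w\in W^e$, such that for all these quadruples
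\begin{equation}\label{recursion}
R(e,u,v,w)\iff(\forall v')(\exists u')(\exists w')R(e,u',v',w').\tag{$*$}
\end{equation}
Here $u',v',w'$ range over the immediate successors of $u,v,w$ in their trees. We identify sets of quadruples recursively with members of $2^\om$. The set
\[
C=\set{\cn{(n)}{R}}{R\ \text{is an $n$-solution}}
\]
is then arithmetical, and we let $T$ unfold it.

If $n\in P$, then \eqref{recursion} is a definition by recursion on the well-founded tree $U^n$. So there is exactly one $n$-solution.

Now let $n\notin P$, let $\alpha$ be a branch of $U^n$, and let $R$ be an $n$-solution. We claim that $D=\set{e}{R(e,\emptyset,\emptyset,\emptyset)}$ contains $E_0$ and is disjoint from $E_1$. By Lemma \ref{inseparable} this shows that $R$ is not $\del$, as required.

Suppose that $e\in E_0\setminus D$. Since $e\notin E_1$, the tree $W^e$ has a branch $\gamma$. By \eqref{recursion}, if $R(e,\alpha\res k,v,\gamma\res k)$ fails, then $R(e,\alpha\res(k+1),v',\gamma\res(k+1))$ fails for some $v'$. Starting at the roots we obtain a branch of $V^e$, contrary to $e\in E_0$.

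Suppose that $e\in E_1\cap D$. Since $e\notin E_0$, the tree $V^e$ has a branch $\beta$. By \eqref{recursion}, if $R(e,u,\beta\res k,w)$ holds, then $R(e,u',\beta\res(k+1),w')$ holds for some $u'$ and $w'$. Starting at the roots we obtain a branch of $W^e$, contrary to $e\in E_1$.
\end{proof}

The member of a $\Pi^0_1$ singleton is $\del$. So if $P$ is not $\del$, the preceding $T$ is a Spector-Gandy tree with companion set $P$.

\begin{corollary}\label{cut}
Some Spector-Gandy tree has a cut as its companion set.
\end{corollary}

\begin{proof}
We need a cut in $\pii\setminus\del$. Let $K$ be a Kleene tree with leftmost branch $\lambda$, and let $(r_n)_{n\in\om}$ enumerate recursively the eventually zero members of $\N$. The set
\[
P=\set{n}{(\forall\alpha\in[K])\,r_n\lex\alpha}=\set{n}{r_n\lex\lambda}
\]
is $\pii$, and it is an initial segment of the pre-ordering $r_m\lex r_n$. Since $\lambda\res k$ is the lexicographically greatest of the sequences $r_n\res k$ with $n\in P$, the branch $\lambda$ is arithmetical in $P$. Hence $P$ is not $\del$.
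\end{proof}

\subsection{Chains and antichains}

\begin{lemma}\label{down}
Let $T$ be a Spector-Gandy tree whose companion set $P$ is a cut. Then there is a Spector-Gandy tree $S$ with companion set $P$ such that $\spat S\dless\spat T$ and $S$ is not full.
\end{lemma}

\begin{proof}
Let $P$ be an initial segment of the $\del$ linear pre-ordering $\lin$, and put
\[
C_a=\set{\alpha\in[T]}{\alpha(0)\lin a},\qquad Q=\set{a}{a\lin a\ \&\ H(T)\not\subseteq H(C_a)}.
\]
The set $Q$ is $\sig$ by Lemma \ref{basic}-(3). If $a\in P$, then all members of $C_a$ are $\del$. But $T$ has a branch which is not $\del$, for otherwise $P$ would be the $\sig$ set $\set{n}{[T_{(n)}]\neq\emptyset}$. Hence $P\subseteq Q$. Since $P$ is not $\sig$, there is some $a\in Q\setminus P$.

By linearity $n\lin a$ for all $n\in P$, so $C_a$ contains $[T_{(n)}]$ for all $n\in P$. Let $S$ unfold $C_a$. Then $[S_{(n)}]$ is a singleton for $n\in P$ and has no $\del$ member for $n\notin P$. Thus $S$ is a Spector-Gandy tree with companion set $P$. We have $\spat S\dleq\spat T$ by Lemma \ref{basic}-(1). Finally $H(T)\not\subseteq H(C_a)=H(S)$, so $S$ is not full, and $\spat T\not\dleq\spat S$ by Lemma \ref{basic}-(2).
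\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-\tu{(4)} and \tu{(5)}]
For (4) use Corollary \ref{cut} and iterate Lemma \ref{down}. These two results also provide a Spector-Gandy tree which is not full. Applying Lemma \ref{up} to it we get (5).
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{\sc Related results}

We close with three consequences of the method, which concern questions raised in Section 6 of \cite{G}. Nothing here was used above.

\subsection{Stronger incomparability of Kleene trees}
Question 6 of \cite{G} asks for incomparability under the $\del$ version of Muchnik reducibility. The next result provides it. It also implies Theorem 5 of \cite{FFT}, with no appeal to Harrington's singletons.

\begin{theorem}
For all Kleene trees $T_1,\dots,T_n$, where $n\geq1$, there are a Kleene tree $K$ and branches $\alpha_i\in[T_i]$ and $\beta\in[K]$ such that for each $i$,
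\[
\del(\alpha_i)\cap[K]=\emptyset\quad\text{and}\quad\del(\beta)\cap[T_i]=\emptyset.
\]
\end{theorem}

\begin{proof}
The sets
\begin{align*}
A&=\set{e}{(\forall i)(\exists\alpha\in[T_i])(\forall\gamma\in\del(\alpha))\ \gamma\notin[S^e]},\\
B&=\set{e}{(\exists\beta\in[S^e])(\forall i)(\forall\gamma\in\del(\beta))\ \gamma\notin[T_i]}
\end{align*}
are $\sig$. Clearly $E_0\subseteq A$, and $E_1\subseteq B$ because a full tree has a $\del$ branch. Take $K=S^e$ with $e\in A\cap B$.
\end{proof}

\subsection{Above an arbitrary Spector-Gandy space}
The following answers the increasing half of Question 17 of \cite{G}. We adapt the second proof of \cite[Theorem 5.7]{G}. We use the Thomason-Hinman Theorem \cite[4F.20]{M}, which says that every non-meager $\pii$ subset of $\N$ has a $\del$ member.

\begin{theorem}
No Spector-Gandy tree is full. Hence every Spector-Gandy space begins a strictly increasing sequence, and lies strictly below an infinite antichain, of Spector-Gandy spaces with the same companion set.
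\end{theorem}

\begin{proof}
Let $T$ be a Spector-Gandy tree with companion set $P$. For $n\notin P$ the $\pii$ set $M_n=\set{\alpha}{\del(\alpha)\cap[T_{(n)}]\neq\emptyset}$ has no $\del$ member, so it is meager. Choose $\alpha\notin\del$ outside all these sets. Its hyperdegree is not in $H(T)$. Now apply Lemma \ref{up}.
\end{proof}

\subsection{Incomparability with an arbitrary space}
Our last result answers Question 13 of \cite{G}.

\begin{theorem}
Let $T$ be a recursive tree such that $\spat T$ is uncountable and not $\del$-isomorphic to $\N$. Then some Kleene space is incomparable with $\spat T$.
\end{theorem}

\begin{proof}
We first check that $\dleq$ is a $\pii$ relation, as in \cite[Lemma 6.4]{G}. Take a $\pii$ subset of $\om\times\N^2$ whose sections are all the $\pii$ subsets of $\N^2$, and uniformize it in the last variable by a $\pii$ set $U$ \cite[4E.4]{M}. Viewing our spaces as subsets of $\N$, we have $\mathcal X\dleq\mathcal Y$ exactly when
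\[
(\exists i,j)(\forall\alpha\in\mathcal X)(\exists\beta\in\del(\alpha))[\beta\in\mathcal Y\ \&\ U(i,\alpha,\beta)\ \&\ U(j,\beta,\alpha)].
\]
Here $i$ codes the injection and $j$ a left inverse of it. Hence the sets
\begin{align*}
A&=\set{e}{S^e\ \text{has no $\del$ branch and}\ \spat T\not\dleq\spat{S^e}},\\
B&=\set{e}{S^e\ \text{has a branch and}\ \spat{S^e}\not\dleq\spat T}
\end{align*}
are $\sig$. Since $\spat T$ is uncountable, $A$ contains $E_0$. By the effective Schr\"oder-Bernstein Theorem (see the proof of \cite[3E.7]{M}) we have $\N\not\dleq\spat T$. So $B$ contains $E_1'=\set{e}{\N\dleq\spat{S^e}}$.

Lemma \ref{inseparable} holds with $E_1'$ in place of $E_1$. Indeed, in the case $e\in D$ of its proof, the inverse of the unfolding map is a $\del$-injection from $\set{\beta}{\beta(0)=e}$ into $[S^e]$. So there is some $e\in A\cap B$, and $\spat{S^e}$ is the required space.
\end{proof}

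\begin{thebibliography}{99}

\bibitem{AS} U. Andrews and A. Sorbi, \emph{Effective inseparability, lattices, and pre-ordering relations}, arXiv:1901.06136.

\bibitem{Be} H. Becker, \emph{Some examples of Borel-inseparable pairs of coanalytic sets}, Mathematika \textbf{33} (1986), 72--79.

\bibitem{Bl} D. Blackwell, \emph{Infinite games and analytic sets}, Proc. Nat. Acad. Sci. U.S.A. \textbf{58} (1967), 1836--1837.

\bibitem{CD} R. Camerlo and U. B. Darji, \emph{Construction of Borel inseparable coanalytic sets}, Real Anal. Exchange \textbf{28} (2002/03), 163--180.

\bibitem{FFT} E. B. Fokina, S.-D. Friedman and A. T\"ornquist, \emph{The effective theory of Borel equivalence relations}, Ann. Pure Appl. Logic \textbf{161} (2010), 837--850; arXiv:0907.0802.

\bibitem{Goh} J. L. Goh, \emph{Inseparable pairs and recursion theory}, slides of a talk at BEST, June 2021.

\bibitem{G} V. Gregoriades, \emph{Classes of Polish spaces under effective Borel isomorphism}, Mem. Amer. Math. Soc. \textbf{240} (2016), no. 1135; arXiv:1701.03735.

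\bibitem{MM} J. R. Moschovakis and Y. N. Moschovakis, \emph{The strong Spector-Gandy Theorem for the higher analytical pointclasses}, arXiv:2202.03518.

\bibitem{M} Y. N. Moschovakis, \emph{Descriptive set theory}, second ed., Mathematical Surveys and Monographs, vol. 155, American Mathematical Society, 2009.

\bibitem{Sp} C. Spector, \emph{Hyperarithmetical quantifiers}, Fund. Math. \textbf{48} (1960), 313--320.

\end{thebibliography}

\end{document}
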